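# Sparse quantile regression without design conditions: consistency and a super-cubic computational barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study estimation of a conditional quantile function that depends linearly on $q$ out of $p$ covariates, and nonparametrically on a few more, when the dependence among the covariates is arbitrary. Sherwood and Wang (2016) conjectured that nonconvex penalized quantile regression is consistent for this purpose under weak conditions. We prove this for the global minimizer when $q\log p=o(n)$ and the errors are uniformly integrable, with no eigenvalue or signal condition.

Our main result is that efficient estimation needs far more data. Even with Gaussian covariates, Gaussian errors and $p$ polynomial in $q$, a statistical query estimator that makes polynomially many queries needs a sample size above $q^{3.06}$. The estimator may be dense or nonlinear. The bound also holds for mean regression, where the best lower bounds known to us are of order $q^2$. If the covariate distribution is known, the bound is $q^{1.53}$. The proof uses finite-difference formulas to construct superpolynomially many sparse predictors with unusually small correlations. It also shows that a statistical query estimator with polynomial sample and query complexity for all designs would imply a superexponential lower bound on the Waring rank of the determinant.

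*Key words and phrases.* Quantile regression, high dimensional data, persistency, statistical queries, computational lower bound, Waring rank.

## 1. Introduction

We observe $n$ independent copies of $(Y,\mathbf x,\mathbf z)$, where $\mathbf x\in\mathbb R^p$ and $\mathbf z\in[0,1]^d$. For a fixed $\tau\in(0,1)$, the partially linear quantile regression model is
$$
Y=Q(\mathbf x,\mathbf z)+\varepsilon,\qquad Q(\mathbf x,\mathbf z)=\mathbf x'\beta_0+g_0(\mathbf z),\qquad P(\varepsilon\le0\mid\mathbf x,\mathbf z)=\tau . \tag{1.1}
$$
The vector $\beta_0$ has at most $q$ nonzero entries, and $g_0$ is typically additive. Both $p\ge2$ and $q\ge1$ may grow with $n$.

Sherwood and Wang (2016) proved that the oracle estimator in (1.1) is a local minimizer of the SCAD or MCP penalized check loss, with probability tending to one. They take $q=O(n^{c})$ for some $c<1/3$, and they assume nothing about correlations among the inactive covariates. Their theorem does not say how to find this local minimizer. They close by conjecturing that the function $Q$ can be estimated consistently under still weaker conditions, in the spirit of persistency [Greenshtein and Ritov (2004)].

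This conjecture leads to a basic question about sparse regression. Guarantees for computable estimators at sample sizes near $q\log p$ rest on conditions such as restricted eigenvalues [Belloni and Chernozhukov (2011)]. Such conditions are natural for recovering $\beta_0$, but there is no statistical reason to need them for estimating $Q$. How much data does an efficient method need without them?

Most work on this question concerns mean regression. Zhang, Wainwright and Jordan (2014) proved hardness for estimators that must return a sparse vector. Zhang, Wainwright and Jordan (2017) and Kelner et al. (2021) proved lower bounds for separable penalties and for preconditioned Lasso programs. For estimators with unrestricted output, the closest results are those of Buhai, Ding and Tiegel (2024) and Kelner et al. (2024). They gave evidence, through sparse principal component analysis with a negative spike, that about $q^2$ observations are needed. The exponent 2 is a natural obstacle. With bounded covariates and bounded coefficients, $\ell_1$-constrained estimation is consistent once $q^2\log p=o(n)$ [Greenshtein (2006)]. A larger exponent therefore has to come from cancellation among large coefficients.

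This paper has three results.

1. The global minimizer of the penalized check loss is consistent for $Q$ when $q\log p=o(n)$, under any dependence among bounded covariates (Theorem 2.1).
2. Statistical query estimators with polynomially many queries need $n>q^{3.06}$. They need $n>q^{1.53}$ even when the covariate distribution is known (Theorem 3.2). The quadratic bounds above rely on an unknown covariance.
3. Because the exponent exceeds 3, the obstruction occurs within the setting of Sherwood and Wang: bounded covariates, a well-conditioned active set, strong signals, $q\le n^{0.33}$ and $p$ polynomial in $n$ (Theorem 3.3).

The new ingredient is geometric. We construct polynomially many vectors that have superpolynomially many $q$-sparse combinations with pairwise correlations at most $q^{-1.53}$. For orthogonal covariates, correlations of order $1/q$ cannot be avoided. In our design, the covariates are the values of a random polynomial on a grid, and the regression function is a high-order finite difference in hidden directions.

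The other ingredients come from earlier work. Kelner et al. (2023) related packings of sparse predictors to the difficulty of sparse regression. Hiding a direction by shrinking its variance is the idea behind the quadratic bounds; see also Diakonikolas, Kong and Stewart (2019). The step from pairwise correlations to query bounds follows Feldman et al. (2017). The algebraic identities we use are classical and are credited in Section 4.

Section 2 treats consistency and Section 3 states the lower bounds. Section 4 gives the finite-difference formulas that determine the exponent. Section 5 draws a consequence for algebraic complexity, and Section 6 discusses what remains open. Proofs are in the Appendix.

## 2. Penalized estimation without design conditions

### 2.1. The estimator

Let $\Pi(\mathbf z)\in\mathbb R^{L_n}$ be a vector of basis functions, such as additive B-splines. Let $\rho_\tau(u)=u\{\tau-I(u<0)\}$, and let $p_\lambda$ be the SCAD [Fan and Li (2001)] or MCP [Zhang (2010)] penalty with fixed shape parameter $a$. Both satisfy
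$$
\tfrac12\lambda\min(u,\lambda)\le p_\lambda(u)\le\tfrac12(a+1)\lambda^2,\qquad u\ge0. \tag{2.1}
$$
The penalized objective is
$$
\mathcal L(\beta,\xi)=\frac1n\sum_{i=1}^n\rho_\tau\big(Y_i-\mathbf x_i'\beta-\Pi(\mathbf z_i)'\xi\big)+\sum_{j=1}^pp_\lambda(|\beta_j|).
$$
Let $(\hat\beta,\hat\xi)$ minimize $\mathcal L$ globally, up to an error $o_p(1)$. Put $\hat Q(\mathbf x,\mathbf z)=\mathbf x'\hat\beta+\Pi(\mathbf z)'\hat\xi$.

### 2.2. Consistency

The distribution of the data may change with $n$.

**Condition 1** (Errors). For some $c_0\in(0,1]$, the conditional density of $\varepsilon$ is at least $c_0$ on $[-c_0,c_0]$. Also, $\sup_nE\{|\varepsilon|I(|\varepsilon|>S)\}\to0$ as $S\to\infty$.

**Condition 2** (Covariates). There is a constant $M$ such that $|x_j|\le M$ for all $j$.

**Condition 3** (Basis). $L_n=o(n)$, and $E|\Pi(\mathbf z)'\xi_0-g_0(\mathbf z)|\to0$ for some sequence $\xi_0$.

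Write $E_*$ and $P_*$ for integration over a new observation, with the estimator held fixed.

**Theorem 2.1.** *Assume Conditions 1–3. If $q\lambda^2\to0$ and $n\lambda^2/\log p\to\infty$, then*
$$
E_*\min\{(\hat Q-Q)^2,1\}\to0\quad\text{in probability.}
$$

Such a $\lambda$ exists exactly when $q\log p=o(n)$. Compared with Sherwood and Wang (2016), the theorem drops the eigenvalue condition, the signal condition and the restriction to $q\ll n^{1/3}$. It adds uniform integrability of the errors. Its proof uses standard empirical process tools, and it serves as the statistical benchmark for the next section.

## 3. Lower bounds for efficient estimators

### 3.1. Statistical query estimators

We use the statistical query (SQ) model of Kearns (1998), in the form given by Feldman et al. (2017).

**Definition.** An *SQ estimator with sample size $n$* accesses the law $P$ of an observation through queries. A query is a measurable function $\phi$ with values in $[0,1]$. An oracle returns a number within
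$$
\max\big\{1/n,\ \sqrt{\mu(1-\mu)/n}\big\} \tag{3.1}
$$
of $\mu=E_P\phi$. The queries may be adaptive and randomized. The output is an arbitrary measurable function $\hat Q$ of the covariates.

The tolerance (3.1) is the accuracy of an average of $n$ observations. Only the number of queries is limited, and computation between queries is free. The model covers moment methods and many first-order optimization methods [Feldman, Guzmán and Vempala (2017)].

Below, $c$ and $C$ are positive constants that do not depend on $q$ or $n$.

**Definition.** An estimator *fails* on a family of models if, for some member of the family and some oracle obeying (3.1),
$$
P_*(|\hat Q-Q|\le1)\le q^{-c}
$$
with probability at least $1-q^{-c}$ over the estimator's randomization.

The errors in our families have variance one. A failing estimator is therefore almost never within one error standard deviation of the true quantile.

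### 3.2. Sparse predictors with small correlations

A *form* is a nonzero homogeneous real polynomial of positive degree. For real polynomials in $r$ variables we use the Bargmann inner product
$$
\Big\langle\sum_\alpha G_\alpha\zeta^\alpha,\sum_\alpha H_\alpha\zeta^\alpha\Big\rangle=\sum_\alpha\alpha!\,G_\alpha H_\alpha=E\{G(\zeta)\overline{H(\zeta)}\}. \tag{3.2}
$$
In the last expression, $\zeta$ has the standard complex Gaussian density $\pi^{-r}e^{-|\zeta|^2}$.

**Definition.** A *stencil of size $K$* for a form $G$ consists of nonzero reals $c_j$ and vectors $\ell_j\in\mathbb R^r$ such that
$$
\sum_{j=1}^Kc_j\exp(\ell_j'\zeta)=G(\zeta)+\text{terms of higher degree}. \tag{3.3}
$$
Let $K(G)$ be the least size of a stencil, and put
$$
\omega(G)=\sup_{\zeta\in\mathbb C^r}\frac{|G(\zeta)|^2e^{-|\zeta|^2}}{\|G\|^2},\qquad b(G)=\frac{2\log\{1/\omega(G)\}}{\log K(G)}.
$$

A stencil is a $K$-point finite-difference formula for the differential operator $G(\partial)$. In our construction, $K(G)$ controls sparsity and $\omega(G)$ controls correlation. Section 4 gives a form with $b(G)>3.06$.

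**Theorem 3.1.** *Let $G$ be a form and let $0<b<b(G)$. For every large $q$, some Euclidean space contains vectors $a_1,\dots,a_p$ and unit vectors $w_1,\dots,w_N$ such that each $w_i$ is a linear combination of at most $q$ of the $a_j$, and*
$$
|\langle w_i,w_l\rangle|\le q^{-b/2}\qquad(i\ne l).
$$
*Either of the following can be arranged:*

- *(a) $p\le q^C$ and $N\ge q^{c\log\log q}$;*
- *(b) $p\le q^{C\log\log q}$ and $N\ge q^{c\log q}$.*

**Remark.** For orthonormal $a_j$, this is impossible when $b>2$. Every $q$-sparse unit vector has a coordinate of size at least $q^{-1/2}$. Among $4pq$ such vectors, $2q$ share that coordinate and its sign. Their sum has squared norm at least $4q$, so two of them have inner product at least $1/(2q)$.

### 3.3. Main results

Consider first the Gaussian linear model
$$
Y=\mathbf x'\beta+\epsilon,\qquad\mathbf x\sim N(0,\Sigma),\qquad\epsilon\sim N(0,1)\text{ independent of }\mathbf x,\qquad\|\beta\|_0\le q. \tag{3.4}
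$$
Its conditional quantile function is $\mathbf x'\beta+\Phi^{-1}(\tau)$. At $\tau=1/2$, this is also the conditional mean.

**Theorem 3.2.** *Let $0<b<b(G)$ for some form $G$. In particular, $b=3.06$ is allowed. For every large $q$, the following hold.*

1. *There is a finite family of models (3.4), with $p\le q^C$, on which every SQ estimator with $n\le q^b$ and at most $q^{c\log\log q}$ queries fails.*
2. *There is such a family whose members all have the same $\Sigma$, provided that $n\le q^b$ is replaced by $n\le q^{b/2}$.*
3. *Both statements also hold with $p\le q^{C\log\log q}$ and up to $q^{c\log q}$ queries.*

In each case, the permitted number of queries exceeds every fixed power of $np$. The next theorem transfers the bound to the setting of Sherwood and Wang (2016).

**Theorem 3.3.** *Fix $g_0$. For every large $n$, there is a finite family of models (1.1), with $q\le n^{0.33}$ and $p\le n^C$, that has the following properties.*

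1. *The variables $\mathbf x$, $\mathbf z$ and $\varepsilon$ are independent, $\mathbf z$ is uniform, and $\varepsilon$ is normal with variance one.*
2. *Each $x_j$ has mean zero and $|x_j|\le2$. The covariance matrix of the active covariates has eigenvalues in $[1,2]$.*
3. *The nonzero coefficients have absolute values in $[1,n^C]$.*
4. *Every SQ estimator with sample size $n$ and at most $n^{c\log\log n}$ queries fails on the family.*

For smooth additive $g_0$, these models meet the assumptions of Sherwood and Wang, with their eigenvalue condition read at the population level. They also meet the assumptions of Theorem 2.1. Thus the global minimizer is consistent, while no efficient SQ estimator is.

## 4. Explicit stencils

**Proposition 4.1.** *The following hold.*

| Form $G$ | Upper bound on $K(G)$ | $1/\omega(G)$ | Lower bound on $b(G)$ |
|---|---|---|---|
| $\zeta_1$ | $2$ | $e$ | $2.885$ |
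| $\zeta_1^2+\dots+\zeta_4^2$ | $6$ | $2e^2$ | $3.006$ |
| Symmetric $8\times8$ determinant | $21147$ | $e^8\,9!/2^8$ | $3.063$ |

*In the last row, $G=\det S$, where $S_{ii}=\zeta_{ii}$ and $S_{ij}=S_{ji}=\zeta_{ij}/\sqrt2$ for $i<j$.*

The first row already passes the exponent 2, and it has a simple description. Color a set of points with $t$ colors, each used equally often. Let $w$ be the normalized indicator of the $t$-subsets that contain every color. Inclusion–exclusion writes $w$ as a combination of $2^t$ vectors. Each of these is indexed by a subset of the points, so one small dictionary serves all colorings. Yet two unrelated colorings have only about a fraction $e^{-t}$ of their colorful subsets in common. The gain comes from the inequality $e>2$.

The identity behind the first row is the polarization formula, familiar from Ryser's formula for the permanent. The second row uses a discrete Laplacian, and is a version of the identity in Coppersmith and Winograd (1990). The third uses the matrix-tree theorem and Möbius inversion. It is related to the Bell-number formula for determinants of Houston, Goucher and Johnston (2024). Pratt (2019) used decompositions into powers of linear forms to design algorithms. Here they produce hard regression problems.

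## 5. A consequence for Waring rank

The Waring rank $R(G)$ of a form of degree $k$ is the least number of $k$th powers of complex linear forms that sum to $G$.

**Corollary 5.1.** *Suppose that, for some constant $b_0$, an SQ estimator uses $n\le(q\log p)^{b_0}$ and at most $p^{b_0}$ queries. Suppose that, for every model (3.4) and every oracle obeying (3.1), it achieves $P_*(|\hat Q-Q|\le1)\ge1/2$ with probability at least $1/2$. Then every form $G$ of degree $k$ satisfies*
$$
R(G)\ge(k+1)^{-2}\,\omega(G)^{-2/b_0}.
$$
*In particular, the $k\times k$ determinant has Waring rank at least $(k+1)^{-2}k^{2k/b_0}$.*

The lower bounds known to us for this rank are only exponential in $k$. Conversely, if the rank is $k^{o(k)}$, then Theorem 3.2 holds for every $b$.

## 6. Discussion

Design conditions are unnecessary for consistent estimation of a sparse conditional quantile. Removing them, however, raises the sample size needed by efficient SQ methods above $q^3$.

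Two limitations should be stated. First, the lower bounds are unconditional within the SQ model, but they do not cover every polynomial-time algorithm. Second, we have not settled whether some fixed power of $q\log p$ suffices, and there is no reason to expect $3.06$ to be optimal. Any form with a larger $b(G)$ improves Theorem 3.2. The statement $\sup_Gb(G)=\infty$ would exclude every fixed power.

## Appendix

The constants $c,C$ may change from line to line. For a matrix, $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ denote the spectral, Frobenius and nuclear norms.

### A.1. Proof of Theorem 2.1

Write $P_n$ for the empirical average, $\operatorname{pen}(\beta)=\sum_jp_\lambda(|\beta_j|)$, and
$$
\Delta=\mathbf x'(\beta-\beta_0)+\Pi(\mathbf z)'\xi-g_0(\mathbf z).
$$
Let $\hat\Delta=\hat Q-Q$. Comparing the estimator with $(\beta_0,\xi_0)$ and using (2.1) gives
$$
P_n\{\rho_\tau(\varepsilon-\hat\Delta)-\rho_\tau(\varepsilon)\}+\operatorname{pen}(\hat\beta)\le P_n|\Pi'\xi_0-g_0|+Cq\lambda^2+o_p(1)=o_p(1). \tag{A.1}
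$$
Hence $\operatorname{pen}(\hat\beta)\le P_n|\varepsilon|+o_p(1)=O_p(1)$.

Fix $\eta\in(0,1)$. Choose $R$ so that $P\{\operatorname{pen}(\hat\beta)>R\}\le\eta$ for large $n$. Choose $S\ge1$ so that $U=|\varepsilon|I(|\varepsilon|>S)$ has mean at most $\eta$. Put $\tau_*=\min(\tau,1-\tau)$, $A=S+(S+1)/\tau_*$ and $T=A+S$, and define
$$
f_{\beta,\xi}=\min\{\rho_\tau(\varepsilon-\Delta),T\}-\min\{\rho_\tau(\varepsilon),T\}.
$$
Since $f_{\beta,\xi}\le\rho_\tau(\varepsilon-\Delta)-\rho_\tau(\varepsilon)+U$, (A.1) gives
$$
P_nf_{\hat\beta,\hat\xi}\le P_nU+o_p(1). \tag{A.2}
$$

If $|\Delta|\le A$, then $f_{\beta,\xi}\ge\rho_\tau(\varepsilon-\Delta)-\rho_\tau(\varepsilon)-U$. The difference of check losses has conditional mean
$$
\int_0^\Delta\{P(\varepsilon\le u\mid\mathbf x,\mathbf z)-\tau\}\,du\ge\tfrac12c_0^3\min(\Delta^2,1).
$$
If $|\Delta|>A$, then $f_{\beta,\xi}\ge1$ when $|\varepsilon|\le S$, and $f_{\beta,\xi}\ge-|\varepsilon|$ otherwise. In that case $f_{\beta,\xi}\ge1-2U$. Therefore, for every $(\beta,\xi)$,
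$$
Ef_{\beta,\xi}\ge\tfrac12c_0^3E\min(\Delta^2,1)-2\eta. \tag{A.3}
$$

It remains to prove a uniform law of large numbers over $\{\operatorname{pen}(\beta)\le R\}$. By (2.1), such a $\beta$ has at most $2R/\lambda^2$ entries exceeding $\lambda$ in absolute value. Its other entries have $\ell_1$ norm at most $2R/\lambda$.

Fix $\nu>0$. By Maurey's sampling argument, the contribution of these other entries is within $\nu$, in $L_1(P_n)$, of a combination of $\lceil(2RM/(\lambda\nu))^2\rceil$ covariates. Up to an error $\nu$, we may therefore restrict attention to vectors with $s_n=O(\lambda^{-2})$ nonzero entries.

On a fixed support, the functions $\varepsilon-\Delta$ lie in a linear space of dimension at most $s_n+L_n+1$. After clipping to $[-T/\tau_*,T/\tau_*]$, they form a bounded VC-subgraph class of index $O(s_n+L_n)$. Its $L_1(P_n)$ covering number at scale $\nu$ is $\exp\{O(s_n+L_n)\}$ [van der Vaart and Wellner (1996), Theorem 2.6.7]. The first term of $f_{\beta,\xi}$ is a 1-Lipschitz function of the clipped residual, and the second term is fixed.

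There are at most $p^{s_n}$ supports. Thus the log covering number of the whole class at scale $2\nu$ is $O(s_n\log p+L_n)=o(n)$. As $\nu$ is arbitrary, symmetrization and Hoeffding's inequality give
$$
\sup_{\operatorname{pen}(\beta)\le R,\ \xi}|P_nf_{\beta,\xi}-Ef_{\beta,\xi}|=o_p(1).
$$
Combine this with (A.2), (A.3) and Markov's inequality for $P_nU$. With probability at least $1-\eta-\sqrt\eta-o(1)$, we obtain $E_*\min(\hat\Delta^2,1)\le8c_0^{-3}\sqrt\eta$. Since $\eta$ is arbitrary, the theorem follows. ∎

### A.2. Proof of Theorem 3.1

#### A.2.1. Notation

Normalize $\|G\|=1$. Let $G$ have $r$ variables and degree $k$, and write $K=K(G)$ and $\omega=\omega(G)$. Fix a stencil of size $K$, and let $\mathcal V\subset\mathbb R$ be the finite set of all coordinates of its points. Choose $t$ with $K^t\le q<K^{t+1}$, and put $D=rt$ and $h=kt$.

On $t$ disjoint blocks of variables, define
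$$
F(\zeta)=\prod_{s=1}^tG(\zeta^{(s)}),\qquad\zeta\in\mathbb C^D.
$$
Then
$$
\|F\|=1,\qquad|F(\zeta)|^2\le\omega^te^{|\zeta|^2}. \tag{A.4}
$$
Multiply $t$ copies of (3.3) and take the part of degree $h$. Reusing the symbols $c_j,\ell_j$ for the product stencil, we get the exact identity
$$
F(\zeta)=\sum_{j=1}^{K^t}c_j\frac{(\ell_j'\zeta)^h}{h!},\qquad\ell_j\in\mathcal V^D,\qquad q^{-C}\le|c_j|\le q^C. \tag{A.5}
$$

Let $\mathcal H$ be the space of homogeneous real polynomials of degree $h$ in $m$ variables, with the inner product (3.2). For $u\in\mathbb R^m$, put $a_u(\zeta)=(u'\zeta)^h/h!$. The multinomial theorem gives $\langle a_u,a_v\rangle=(u'v)^h/h!$. For an $m\times D$ matrix $V$, let $F_V(\zeta)=F(V'\zeta)$. By (A.5),
$$
F_V=\sum_{j=1}^{K^t}c_j\,a_{V\ell_j}. \tag{A.6}
$$
With $T=\sum_jc_j\ell_j^{\otimes h}$, it follows that
$$
\langle F_V,F_W\rangle=\frac1{h!}\,T'(V'W)^{\otimes h}T. \tag{A.7}
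$$
Taking $V=W=I$ shows that $T'T=h!$. Hence $\|F_V\|\ge\sigma_{\min}(V)^h$, and $\|F_V\|=1$ when $V$ has orthonormal columns.

#### A.2.2. Two lemmas

**Lemma 1.** *Let $0<\eta\le1/2$. If $\|V\|\le1$, $\|W\|\le1$ and $\|V'W\|_F^2\le\eta^4D$, then*
$$
|\langle F_V,F_W\rangle|\le\omega^t\exp\{\eta(2h+D)\}.
$$

*Proof.* Take a singular value decomposition $V'W=U_1SU_2'$, with singular values $\sigma_i\le1$. Define the $D\times D$ matrices
$$
\tilde V=\{(1-\eta)S\}^{1/2}U_1',\qquad\tilde W=\{(1-\eta)S\}^{1/2}U_2'.
$$
Then $\tilde V'\tilde W=(1-\eta)V'W$. By (A.7) and (3.2),
$$
(1-\eta)^h\langle F_V,F_W\rangle=E\{F(\tilde V'\zeta)\overline{F(\tilde W'\zeta)}\}.
$$
Both $|\tilde V'\zeta|^2$ and $|\tilde W'\zeta|^2$ equal $(1-\eta)\sum_i\sigma_i|\zeta_i|^2$. The $|\zeta_i|^2$ are independent standard exponential variables. By (A.4), the absolute value of the expectation is at most
$$
\omega^t\prod_{i=1}^D\frac1{1-(1-\eta)\sigma_i}\le\omega^t\exp\big(\|V'W\|_*/\eta\big).
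$$
Here we used $-\log(1-x)\le x/(1-x)$. Finally, $\|V'W\|_*\le\sqrt D\,\|V'W\|_F\le\eta^2D$ and $(1-\eta)^{-h}\le e^{2\eta h}$. ∎

**Lemma 2.** *Fix $0<\eta\le1/2$. There is an integer $J$ such that, for large $t$ and $m=JD$, there are $m\times D$ matrices $V_1,\dots,V_N$ and a set $\mathcal U\subset\mathbb R^m$ satisfying*
$$
V_i\ell_j\in\mathcal U\ \text{ for all }i,j,\qquad\|V_i'V_l\|_F^2\le\eta^4D\ \text{ for }i\ne l.
$$
*Either of the following can be arranged:*

- *(a) The $V_i$ have orthonormal columns, $\log|\mathcal U|\le Ct$ and $\log N\ge ct\log t$. Moreover, $|u|^2\le Ct$ for $u\in\mathcal U$.*
- *(b) The singular values of the $V_i$ lie in $[(1-\eta)/(1+\eta),1]$, $\log|\mathcal U|\le Ct\log t$ and $\log N\ge ct^2$.*

*Proof.* (a) Take $J\ge2/\eta^4$. Form $V$ by stacking $J$ independent uniform $D\times D$ permutation matrices and dividing by $\sqrt J$. Its columns are orthonormal. Also, $V\ell_j$ lies in $\mathcal U=(J^{-1/2}\mathcal V)^m$, which satisfies the stated bounds.

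For two independent such matrices, $V'W=J^{-1}\sum_{s=1}^JR_s$, where the $R_s$ are independent uniform permutation matrices. Thus
$$
\|V'W\|_F^2=\frac DJ+\frac1{J^2}\sum_{s\ne s'}\operatorname{tr}(R_s'R_{s'}).
$$
Each trace counts the fixed points of a uniform permutation. It is at least $j_0=\lceil D/J\rceil$ with probability at most $1/j_0!$.

Draw $N=\lfloor\sqrt{j_0!}/J\rfloor$ matrices independently. By a union bound, with positive probability all these traces, for all pairs of matrices, are less than $j_0$. Then $\|V_i'V_l\|_F^2\le2D/J\le\eta^4D$. Finally, $\log N\ge ct\log t$.

(b) Let $V$ have independent entries $\pm m^{-1/2}/(1+\eta)$ with equal probabilities. If $J$ is large enough, its singular values lie in the stated interval with probability at least $1/2$ [Vershynin (2018), Theorem 4.6.1]. Call such a matrix regular, and take also $J\ge4/\eta^4$.

Fix a regular $V$ and let $W$ be a new random matrix. Then $\|V'W\|_F$ is a convex, $m^{-1/2}$-Lipschitz function of the signs of $W$. Its mean is at most $\sqrt{D/J}\le\eta^2\sqrt D/2$. Talagrand's inequality says that a convex 1-Lipschitz function of independent signs is sub-Gaussian about its mean, with an absolute constant [Vershynin (2018), Theorem 5.2.16]. Hence
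$$
P(\|V'W\|_F>\eta^2\sqrt D)\le2\exp(-c\eta^4Dm).
$$
Conditioning $W$ to be regular at most doubles this probability. A union bound gives $N\ge\exp(ct^2)$ suitable regular matrices.

Up to the common scale factor, each coordinate of $V\ell_j$ is a combination of elements of $\mathcal V$ with integer coefficients in $[-D,D]$. We can therefore take $|\mathcal U|\le(2D+1)^{|\mathcal V|m}$. ∎

#### A.2.3. Completion of the proof

Use the dictionary $\{a_u:u\in\mathcal U\}$ and the unit vectors $w_i=F_{V_i}/\|F_{V_i}\|$. By (A.6), each $w_i$ is a combination of at most $K^t\le q$ dictionary elements. Since $\log\{(1+\eta)/(1-\eta)\}\le3\eta$, the two lemmas give, for $i\ne l$,
$$
|\langle w_i,w_l\rangle|\le\omega^te^{\eta(8h+D)}=\big\{K^{-b(G)/2}e^{\eta(8k+r)}\big\}^t.
$$
For a sufficiently small fixed $\eta$, this is at most $q^{-b/2}$ for all large $q$. The bounds on $p$ and $N$ follow because $t\asymp\log q$. ∎

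### A.3. Proofs of Theorems 3.2 and 3.3

#### A.3.1. The regression models

Choose $b'\in(b,b(G))$ and put $\gamma=q^{-b'/2}$. Take the vectors of Theorem 3.1 with $b'$ in place of $b$.

Let $0<\delta\le1$. For $w\in\{w_1,\dots,w_N\}$, let $Z$ and $\epsilon$ be standard normal, and let $\Gamma_\perp$ be standard Gaussian on $w^\perp\subset\mathcal H$. Take these variables to be independent, and define
$$
\Gamma=\Gamma_\perp+\delta Zw,\qquad x_u=\langle a_u,\Gamma\rangle,\qquad Y=qZ+\epsilon. \tag{A.8}
$$
Then $Z=\langle w,\Gamma\rangle/\delta$ is a combination of at most $q$ covariates, so (A.8) is a model of the form (3.4). We use $\delta^2=\gamma$ for part 1 of Theorem 3.2. For part 2 we use $\delta=1$, in which case the covariate distribution does not depend on $w$.

Let $P_w$ be the law of $(\Gamma,Y)$, and put $\sigma^2=q^2+1$. Under the reference law $P_0$, let $\Gamma$ be standard Gaussian and let $Y\sim N(0,\sigma^2)$ be independent of it. A query about $(\mathbf x,Y)$ is also a query about $(\Gamma,Y)$. Write $L_w=dP_w/dP_0$ and $\chi(w,v)=E_0(L_wL_v)-1$.

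**Lemma 3.** *For large $q$, we have $\chi(w,w)\le\chi_0$ and $|\chi(w,v)|\le\chi_1$ for $w\ne v$, where*
$$
(\chi_0,\chi_1)=(\sigma\gamma^{-1/2},\,2\gamma^2)\ \text{ if }\delta^2=\gamma,\qquad(\chi_0,\chi_1)=(\sigma^2,\,2\gamma)\ \text{ if }\delta=1.
$$

*Proof.* Put $\alpha=1-\delta^2$ and $\kappa=\delta q/\sigma$. Let $f$ be the unit vector of the response coordinate, and let $B_w$ have columns $w$ and $f$. Under $P_w$, the vector $(\Gamma,Y/\sigma)$ has covariance $I+A_w$, where
$$
A_w=B_wHB_w',\qquad H=\begin{pmatrix}-\alpha&\kappa\\\kappa&0\end{pmatrix}.
$$
The eigenvalues of $A_w$ lie in $(-1,1)$. Indeed, $\delta^2-\kappa^2=\delta^2/\sigma^2>0$, and the largest eigenvalue is at most $\kappa<1$. Gaussian integration therefore gives
$$
1+\chi(w,v)=\det(I-A_wA_v)^{-1/2}.
$$
Let $s=\langle w,v\rangle$, so that $B_w'B_v=\operatorname{diag}(s,1)$. Then
$$
\det(I-A_wA_v)=\det\big(I_2-\{H\operatorname{diag}(s,1)\}^2\big)=(1-\kappa^2s)^2-\alpha^2s^2.
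$$

Suppose $\delta^2=\gamma$. For $|s|\le\gamma$, this determinant is within $3\gamma^2$ of one. For $s=1$, it equals $(2-\delta^2-\kappa^2)\delta^2/\sigma^2\ge\gamma/\sigma^2$.

If $\delta=1$, then $1+\chi(w,v)=(1-\kappa^2s)^{-1}$. This is within $2\gamma$ of one for $|s|\le\gamma$, and equals $\sigma^2$ for $s=1$. ∎

For a query $\phi$, write $\mu_w=E_w\phi$ and $\mu_0=E_0\phi$. Call $w$ *exceptional* for $\phi$ if
$$
|\mu_w-\mu_0|>\{2\chi_1\mu_0(1-\mu_0)\}^{1/2}.
$$

**Lemma 4.** *At most $2\chi_0/\chi_1$ vectors are exceptional for a given query. For every other $w$, the answer $\mu_0$ obeys (3.1) under $P_w$ for all $n\le1/(4\chi_1)$.*

*Proof.* If $\mu_0\in\{0,1\}$, then $\mu_w=\mu_0$ by absolute continuity. Otherwise, let $\mathcal W$ be the set of exceptional vectors for which $\mu_w-\mu_0$ has a given sign. We have $\operatorname{Var}_0(\phi)\le\mu_0(1-\mu_0)$. Apply the Cauchy–Schwarz inequality to $\phi-\mu_0$ and $\sum_{w\in\mathcal W}(L_w-1)$. This gives
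$$
2\chi_1|\mathcal W|^2\le\sum_{w,v\in\mathcal W}\chi(w,v)\le|\mathcal W|\chi_0+|\mathcal W|^2\chi_1,
$$
so $|\mathcal W|\le\chi_0/\chi_1$.

For a nonexceptional $w$, put $u=|\mu_w-\mu_0|$ and $v=\mu_w(1-\mu_w)$. Then $u^2\le2\chi_1(v+u)$. Consequently, $u\le\max\{4\chi_1,\sqrt{4\chi_1v}\}$. ∎

#### A.3.2. Proof of Theorem 3.2

Since $b'>b$, the assumed bound on $n$ implies $16n\le1/(4\chi_1)$ for large $q$, in both parts 1 and 2. Under $P_w$, use the oracle that returns $\mu_0$ whenever this is a valid answer, and returns $\mu_w$ otherwise.

Fix the estimator's randomization and run it with the answers $\mu_0$. This determines queries $\phi_1,\dots,\phi_B$ and an output $\hat Q$, none of which depends on $w$. Add the query
$$
\phi_0=I\{|Y-\hat Q(\mathbf x)|\le2\}.
$$
By Lemmas 3 and 4, at most $(B+1)q^C$ vectors are exceptional for some query on this list. For the stated query budgets, with $c$ small enough, this is a fraction at most $q^{-1}$ of all $N$ vectors. Here we use Theorem 3.1(a) for parts 1 and 2, and Theorem 3.1(b) for part 3.

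For every other $w$, the actual run returns the same $\hat Q$. Under $P_0$, the response is independent of $\mathbf x$ and has variance $\sigma^2$, so $E_0\phi_0\le2/\sigma$. Hence $E_w\phi_0\le2/\sigma+\sqrt{\chi_1}$. On the other hand, independence of the error gives
$$
E_w\phi_0\ge P_*(|\hat Q-Q|\le1)\,P\{|\epsilon-\Phi^{-1}(\tau)|\le1\}.
$$
Therefore $P_*(|\hat Q-Q|\le1)\le q^{-c}$. Averaging over the randomization and over $w$ gives a single $w$ for which this happens with probability at least $1-q^{-1}$. ∎

#### A.3.3. Proof of Theorem 3.3

Take $q=\lfloor n^{0.33}\rfloor$ and $b=3.06$, so that $n\le q^b$ for large $n$. Use (A.8) with $\delta^2=\gamma$ and the matrices of Lemma 2(a). Here $w=F_V$ exactly, and
$$
qZ=\frac q\delta\sum_{j=1}^{K^t}c_j\,x_{V\ell_j}.
$$
The coefficients in this sum do not depend on $V$. Also,
$$
\operatorname{Var}(x_u)\le\|a_u\|^2\le(Ct)^h/h!\le q^C.
$$

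Let $s_1,\dots,s_{K^t}$ be independent random signs, and let $\mathbf z$ be uniform. Take them independent of each other and of (A.8). Write $[\,\cdot\,]$ for clipping to $[-1/q,1/q]$. For $R=q^{C'}$, define
$$
\tilde x_{j,u}=s_j+[x_u/R]\quad(j\le K^t,\ u\in\mathcal U),\qquad\theta_j=Rqc_j/\delta,
$$
and
$$
\tilde Y=\sum_j\theta_j\tilde x_{j,V\ell_j}+g_0(\mathbf z)+\epsilon-\Phi^{-1}(\tau).
$$
This is a model (1.1) with $K^t|\mathcal U|\le n^C$ covariates.

The covariates are symmetric about zero and bounded by 2. The covariance of the active ones is the identity plus a positive semidefinite matrix of trace at most $1/q$. For large $C'$, (A.5) gives $1\le|\theta_j|\le n^C$. This proves properties 1–3.

By Chebyshev's inequality, we can also choose $C'$ so that the probability that any active variable is clipped is at most $\eta_n=1/(16n)$. When none is clipped,
$$
\tilde Y=Y+\sum_j\theta_js_j+g_0(\mathbf z)-\Phi^{-1}(\tau). \tag{A.9}
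$$
Thus the new model is within total variation distance $\eta_n$ of the image of $P_w$ under a randomized map that does not depend on $w$.

Compose each query with this map and average over the signs and $\mathbf z$. The result is a $[0,1]$-valued query about $(\Gamma,Y)$, to which Lemma 4 applies. Let $\tilde\mu$ be the mean of the original query in the new model, and put $\tilde v=\tilde\mu(1-\tilde\mu)$. For a nonexceptional $w$, Lemma 4 with sample size $16n$ gives
$$
|\mu_0-\tilde\mu|\le\eta_n+\max\big\{\eta_n,\sqrt{\eta_n(\tilde v+\eta_n)}\big\}\le\frac1{8n}+\frac14\sqrt{\frac{\tilde v}n}.
$$
So $\mu_0$ is a valid answer at sample size $n$.

Under the image of $P_0$, the variable $Y$ in (A.9) is independent of the covariates, the signs and $\mathbf z$. The final query $I(|\tilde Y-\hat Q|\le2)$ therefore still has mean at most $2/\sigma$. The rest of the proof of Theorem 3.2 applies, with an additional $\eta_n$ in the bound on the mean of this query. ∎

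### A.4. Proofs of the results in Sections 4 and 5

**Proof of Proposition 4.1.** For $G=\zeta_1$, use the stencil $e^{\zeta_1}-1$. Here $\omega(G)=\sup_{s\ge0}se^{-s}=e^{-1}$.

For $G=\sum_{i=1}^4\zeta_i^2$, let $v_0,\dots,v_4$ be the vertices of a regular simplex centered at zero in $\mathbb R^4$. The expansion of $\sum_ie^{v_i'\zeta}-5$ begins with a positive multiple of $G$, so $K(G)\le6$. We have $\|G\|^2=8$. Also, $|G(\zeta)|\le|\zeta|^2$, with equality for real $\zeta$. Hence $\omega(G)=4e^{-2}/8$.

Now let $G=\det S$, with $S$ symmetric of order $k$ and parametrized as in the proposition. Then $\|S\|_F=|\zeta|$. The arithmetic–geometric mean inequality for the singular values gives $|\det S|^2\le(|\zeta|^2/k)^k$. Therefore
$$
\sup_\zeta|G(\zeta)|^2e^{-|\zeta|^2}=e^{-k},
$$
and the supremum is attained at $S=I$.

To compute $\|G\|$, expand the determinant. Two permutations give the same monomial exactly when they differ by reversing cycles. A fixed point contributes a factor 1 to the squared norm, and a transposition contributes $1/2$. An undirected cycle of length $l\ge3$ contributes $4\cdot2^{-l}$, shared between its two orientations. Each cycle of length $l$ in a permutation therefore has weight $2^{1-l}$, and
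$$
\|G\|^2=2^{-k}\sum_{\pi}2^{\operatorname{cycles}(\pi)}=\frac{(k+1)!}{2^k}.
$$

For the stencil, put weights on the edges of the complete graph on $\{0,\dots,k\}$:
$$
y_{ij}=-S_{ij}\quad(1\le i<j\le k),\qquad y_{0i}=\sum_{j=1}^kS_{ij}.
$$
These are real linear functions of $\zeta$, and $S$ is the reduced weighted Laplacian. By the matrix-tree theorem, $G$ is the sum over spanning trees of the products of their edge weights.

For a partition $\mathcal P$ of the vertices, let $y(\mathcal P)$ be the total weight of the edges inside its blocks. Then $e^{y(\mathcal P)}$ is the sum of $\prod_{ij\in E}(e^{y_{ij}}-1)$ over all edge sets $E$ that lie inside the blocks. Möbius inversion on the partition lattice gives
$$
\sum_{\mathcal P}(-1)^{|\mathcal P|-1}(|\mathcal P|-1)!\,e^{y(\mathcal P)}=\sum_{E\text{ connected, spanning}}\ \prod_{ij\in E}(e^{y_{ij}}-1).
$$
The lowest-degree terms on the right come from spanning trees and sum to $G$. Thus $K(G)$ is at most the Bell number $B_{k+1}$. For $k=8$, we have $B_9=21147$, and
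$$
b(G)\ge\frac{2(8+\log1417.5)}{\log21147}>3.063.\qquad∎
$$

**Proof of Corollary 5.1.** If $b(G)>b_0$, then Theorem 3.2 with $b\in(b_0,b(G))$ contradicts the assumed estimator. Hence $K(G)\ge\omega(G)^{-2/b_0}$ for every form $G$.

Take real parts in a Waring decomposition of $G$. Each summand becomes a polynomial of degree $k$, homogeneous in two real linear forms. It is therefore a combination of at most $k+1$ powers of real linear forms. Each such power $(\ell'\zeta)^k$ is the lowest term of $(e^{\ell'\zeta}-1)^k$, a sum of $k+1$ exponentials. Thus $K(G)\le(k+1)^2R(G)$, which proves the first claim.

For the general $k\times k$ determinant, $\|G\|^2=k!$. The singular value bound used above gives $\omega(G)=e^{-k}/k!\le k^{-k}$, and the second claim follows. ∎
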